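\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\abar}{\overline{\mathsf{a}}}
\newcommand{\bbar}{\overline{\mathsf{b}}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ch}{\operatorname{ch}}
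\newcommand{\Gr}{\operatorname{Gr}}

\title[The heavy/light change of variables]{The heavy/light change of variables by pruning leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kannan, Serpente and Yun expressed the $(S_m\times S_n)$-equivariant Hodge--Deligne polynomials of Hassett's heavy/light spaces $\Mbar_{g,m|n}$, and of their loci of smooth curves, through those of $\Mbar_{g,n}$ and $\M_{g,n}$. We deduce both of their formulas from one bijection: cut off each component that violates Hassett's stability condition, and leave a heavy marking in its place. The plethystic inversion theorem used in the original proof is replaced by a subtraction.
\end{abstract}

\maketitle

\section{Introduction}

For integers $g,m,n\ge 0$ with $2g-2+m+\min(n,1)>0$, let $\Mbar_{g,m|n}$ be the complex coarse moduli space of Hassett stable curves of genus $g$ with $m$ \emph{heavy} markings of weight $1$ and $n$ \emph{light} markings of weight $1/n$ \cite{Hassett}. Write $\M_{g,m|n}$ for the open subset where the curve is smooth; light markings may still coincide there. Outside their stable ranges, all moduli spaces in this paper are taken to be empty.

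A variety $V$ acted on by $S_m\times S_n$ has the equivariant Hodge--Deligne polynomial
\[
E_V^{S_m\times S_n}:=\sum_{i,a,b}(-1)^i\ch_{m,n}\bigl(\Gr_F^a\Gr^W_{a+b}\mathrm{H}^i_c(V;\CC)\bigr)u^av^b ,
\]
whose coefficients are bisymmetric functions. The polynomial $E_V^{S_n}$ and the non-equivariant polynomial $E_V$ are defined in the same way. The series to be compared are
\[
\sa_g:=\sum_{m,n}E^{S_m\times S_n}_{\M_{g,m|n}},\qquad
\abar_g:=\sum_{m,n}E^{S_m\times S_n}_{\Mbar_{g,m|n}},\qquad
\sfb_g:=\sum_{n}E^{S_n}_{\M_{g,n}},\qquad
\bbar_g:=\sum_{n}E^{S_n}_{\Mbar_{g,n}}.
\]

We give a short proof of the main theorem of Kannan--Serpente--Yun \cite{KSY}. In its statement, $\Delta$ is the coproduct, $\circ_2$ is plethysm in the second set of variables, and $\operatorname{Exp}(p_1)=\sum_{n>0}h_n$; see Section \ref{sec:sym}.

\begin{thmA}[{\cite[Theorem A]{KSY}}]
The identities
\begin{align*}
\sa_g&=\Delta(\sfb_g)\circ_2\operatorname{Exp}(p_1)^{(2)},\\
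\abar_g&=\Delta(\bbar_g)\circ_2\Bigl(p_1-\frac{\partial\sfb_0}{\partial p_1}\Bigr)^{(2)}\circ_2\operatorname{Exp}(p_1)^{(2)}
\end{align*}
hold for all $g\ge1$. For $g=0$ they hold in every bidegree $(m,n)$ with $m\ge2$.
\end{thmA}

This covers every heavy/light space, since none exists with $g=0$ and $m\le 1$. The condition $m\ge 2$ is not displayed in the arXiv version of \cite{KSY}, but it has to be understood there: in genus zero the right-hand sides have nonzero terms with $m\le1$. Proposition \ref{prop:zero} determines these terms exactly.

For the numerical form of the theorem, put $a_g(s,t)=\sum E_{\M_{g,m|n}}\frac{s^mt^n}{m!\,n!}$ and $b_g(s)=\sum E_{\M_{g,n}}\frac{s^n}{n!}$, and define $\overline a_g$ and $\overline b_g$ likewise from the compact spaces.

\begin{corB}[{\cite[Corollary B]{KSY}}]
In the same range of bidegrees, and with $q=uv$,
\[
a_g(s,t)=b_g(s+e^t-1),\qquad
\overline a_g(s,t)=\overline b_g\Bigl(s+e^t-1-\frac{e^{qt}-qe^t+q-1}{q^2-q}\Bigr).
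\]
\end{corB}

\subsection{Context}
The proof in \cite{KSY} rests on three decompositions. One treats smooth curves. The other two compare the Deligne--Mumford spaces and the Hassett spaces with an auxiliary family, the spaces of stable curves with no light rational tail. A maximal tail is a whole tree of rational curves, and it is replaced by a \emph{light} marking. This produces a plethysm with $p_1+\partial\bbar_0/\partial p_1$ in the light variables. To undo it, one invokes Getzler's theorem \cite{Getzler0} that its plethystic inverse is $p_1-\partial\sfb_0/\partial p_1$.

We remove only the leaves of these trees, and replace each by a \emph{heavy} marking. A heavy marking counts exactly as a node does in the stability condition. Hence no new unstable component appears, and one round of pruning already gives a Hassett stable curve. In plethystic notation, with $X$ for the heavy variables and $Y$ for the light ones, this says that
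\begin{equation}\label{eq:key}
\abar_g[X+L,\,Y]=\bbar_g[X+H].
\end{equation}
Here $H$ enumerates clusters of coincident light markings, and $L$ enumerates leaves. Neither depends on $X$, so replacing $X$ by $X-L$ solves for $\abar_g$. The result is the second formula of Theorem A, and the same bijection restricted to smooth curves gives the first.

The argument needs no auxiliary family, no enumeration of trees and no inversion theorem. In fact Getzler's inversion formula follows from it (Section \ref{sec:zero}). Its inputs are the existence of the moduli spaces, the gluing of curves along sections, and standard properties of mixed Hodge structures.

\subsection{Related work}
Kiem \cite[Theorem 3.1]{Kiem1} obtains a recursive form of the non-equivariant formula by factoring the reduction morphism into blowups, and solves the recursion in \cite[Proposition 3.3]{Kiem2}. Cotti \cite{Cotti} proves the non-equivariant change of variables in the Grothendieck ring of varieties by crossing one wall at a time. For the equivariant formula with $m=0$, Kiem \cite[Theorem 3.9]{Kiem2} uses the stratification by rational tails, as do \cite{KSY} and, earlier, Getzler \cite{Getzler1} in genus one.

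What we add is the pruning bijection and the identity \eqref{eq:key}; the other ingredients are known. Merging coincident light markings is taken from \cite{KLSY,KSY}. Lemma \ref{lem:labels} is a form of the relation between composition and plethysm found in \cite{GP,MS}, and configurations labelled by a graded variety appear in \cite{GLM}. Translating a variable in order to exclude unwanted features is the generating function form of inclusion--exclusion \cite[\S4.2]{Wilf}. Groups of light markings are also traded for heavy ones in enumerative wall-crossing formulas, for example in \cite{Zhou}.

\subsection{Outline of the paper}
Section \ref{sec:background} fixes notation and restates Hassett's condition. Section \ref{sec:labels} interprets plethysm as the labelling of markings. The bijection and the proof of Theorem A are in Section \ref{sec:proof}. Section \ref{sec:calc}, which that proof does not use, derives Corollary B and the extra terms in genus zero.

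\section{Background}\label{sec:background}

\subsection{Symmetric functions and plethysm}\label{sec:sym}
Our reference is \cite{Macdonald}. We regard bisymmetric functions as formal series in $x_1,x_2,\dots$ and $y_1,y_2,\dots$, and allow coefficients in $\Q[u,v]$. They are the power series in the algebraically independent elements $p_k^{(1)}=\sum_i x_i^k$ and $p_k^{(2)}=\sum_i y_i^k$. Put $X=p_1^{(1)}$ and $Y=p_1^{(2)}$. The Frobenius characteristic of a representation $U$ of $S_m\times S_n$ is
\[
\ch_{m,n}(U)=\frac1{m!\,n!}\sum_{(\sigma,\tau)}\operatorname{Tr}_U(\sigma,\tau)\prod_{c\text{ cycle of }\sigma}p^{(1)}_{|c|}\prod_{c\text{ cycle of }\tau}p^{(2)}_{|c|},
\]
and $\ch_n$ is its analogue for one group. We write $f'=\partial f/\partial p_1$. This derivative deletes a fixed point of the permutation in all possible ways, so $\ch_{k+1}(U)'$ is the characteristic of the restriction of $U$ to $S_k$.

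For any series $P$, let $p_k[P]$ be the result of raising each of $u,v,x_i,y_i$ to the $k$th power. Suppose $P$ and $Q$ have no term of bidegree $(0,0)$ in $x,y$. For symmetric $f$, define $f[P]$ by substituting $p_k\mapsto p_k[P]$. For bisymmetric $f$, define $f[P,Q]$ by substituting $p_k^{(1)}\mapsto p_k[P]$ and $p_k^{(2)}\mapsto p_k[Q]$. These substitutions are continuous $\Q[u,v]$-algebra homomorphisms. They commute with each $p_k[-]$, as one checks on generators, so a second substitution can be carried out inside the brackets.

The operations in Theorem A are $\Delta(f)=f[X+Y]$, $f^{(2)}=f[Y]$ and $f\circ_2Q=f[X,Q]$. Set
\[
H:=\sum_{n>0}h_n[Y],\qquad L:=\sfb_0'[H],
\]
where $h_n[Y]$ is the sum of all monomials of degree $n$ in the $y_i$. The formulas to be proved are then
\begin{equation}\label{eq:goal}
\sa_g=\sfb_g[X+H],\qquad \abar_g=\bbar_g[X+H-L].
\end{equation}

\subsection{Hodge--Deligne polynomials}
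Varieties are complex, reduced and quasi-projective, and need not be connected. We use three standard facts; see \cite{PS,MS}.
\begin{enumerate}
\item[(i)] $E_V$ is additive over finite partitions into locally closed subvarieties.
\item[(ii)] For a finite group $G$ acting on $V$, we have $\mathrm H_c^*(V/G;\Q)=\mathrm H_c^*(V;\Q)^G$ as mixed Hodge structures.
\item[(iii)] The K\"unneth isomorphism for $\mathrm H_c^*$ respects mixed Hodge structures, and permutations of the factors act with the Koszul sign.
\end{enumerate}
Call a map between the sets of complex points of two varieties \emph{constructible} if its graph is a constructible set.

\begin{lem}\label{lem:bij}
If there is a constructible bijection $V\to V'$, then $E_V=E_{V'}$.
\end{lem}
\begin{proof}
Partition the graph into finitely many locally closed subvarieties. Their disjoint union has bijective morphisms to both $V$ and $V'$. In characteristic zero, a bijective morphism is an isomorphism over a dense open subset of its target. It therefore preserves $E$, by (i) and Noetherian induction.
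\end{proof}

\subsection{Hassett spaces}
A connected projective nodal curve $C$, with markings $z_i$ of rational weights $\epsilon_i\in(0,1]$ in its smooth locus, is \emph{Hassett stable} if coincident markings have total weight at most $1$ and $\omega_C(\sum\epsilon_iz_i)$ has positive degree on every irreducible component. For fixed genus and weights, these curves form a smooth proper Deligne--Mumford stack with projective coarse space \cite[Theorem 2.1]{Hassett}.

In a heavy/light curve, call the location of a heavy marking a \emph{heavy point}, and the location of one or more light markings a \emph{light point}. The condition on coincidences says exactly that a heavy point carries no second marking. For a component $D$ of geometric genus $g_D$, let $\ell(D)$ be the number of light points on $D$, and put
\[
d(D):=2g_D-2+\#\{\text{branches of nodes on }D\}+\#\{\text{heavy points on }D\}.
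\]
The curve, marked once at each heavy or light point, is Deligne--Mumford stable if and only if $d(D)+\ell(D)>0$ for all $D$.

\begin{lem}\label{lem:stab}
Hassett's degree condition holds on $D$ if and only if
\[
d(D)+\ell(D)>0\quad\text{and}\quad d(D)\ge0.
\]
\end{lem}
\begin{proof}
The degree on $D$ is $d(D)+\epsilon$, where $\epsilon\in[0,1]$ is the total light weight on $D$. Now $d(D)$ is an integer, and $\epsilon>0$ exactly when $\ell(D)>0$. So the degree is positive if and only if either $d(D)>0$, or $d(D)=0$ and $\ell(D)>0$.
\end{proof}

\section{Curves with labelled markings}\label{sec:labels}

\begin{defn}
A \emph{graded variety} is a disjoint union $A=\coprod_wA_w$ of varieties indexed by the monomials $w$ in the $x_i$ and $y_i$. Its series is $\se(A):=\sum_wE_{A_w}\,w$. We call $A$ a \emph{label space} if $A_1=\varnothing$.
\end{defn}

Products are graded by multiplying monomials, and an ungraded variety is given the monomial $1$.

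\begin{lem}\label{lem:labels}
If $S_m\times S_n$ acts on a variety $V$, and $A,B$ are label spaces, then
\[
\se\bigl((V\times A^m\times B^n)/(S_m\times S_n)\bigr)=E_V^{S_m\times S_n}[\se(A),\se(B)].
\]
\end{lem}
\begin{proof}
Write $K(A)=\bigoplus_w\Gr_F\Gr^W\mathrm H_c^*(A_w;\CC)$. When taking traces, weight a basis vector of degree $i$, Hodge type $(a,b)$ and monomial $w$ by $(-1)^iu^av^bw$. By (ii) and (iii), the left-hand side is the average over $(\sigma,\tau)\in S_m\times S_n$ of the weighted trace on $K(V)\otimes K(A)^{\otimes m}\otimes K(B)^{\otimes n}$. This trace is the weighted trace on $K(V)$ times one factor for each cycle of $\sigma$ and of $\tau$.

Choose a homogeneous basis of $K(A)$. The only basis tensors that contribute to the trace of a $k$-cycle on $K(A)^{\otimes k}$ are the powers $\alpha^{\otimes k}$. With its Koszul sign, such a tensor contributes
\[
(-1)^{i(k-1)}\bigl((-1)^iu^av^bw\bigr)^k=(-1)^i(u^av^bw)^k .
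\]
So a $k$-cycle of $\sigma$ gives the factor $p_k[\se(A)]$, and likewise a $k$-cycle of $\tau$ gives $p_k[\se(B)]$. By the definition of $\ch_{m,n}$, the average is the right-hand side.
\end{proof}

For label spaces $A$ and $B$, define
\[
\Mbar_g(A):=\coprod_n\frac{\Mbar_{g,n}\times A^n}{S_n},\qquad
\Mbar_g(A\,|\,B):=\coprod_{m,n}\frac{\Mbar_{g,m|n}\times A^m\times B^n}{S_m\times S_n},
\]
and let $\M_g(A)$ and $\M_g(A\,|\,B)$ be the loci of smooth curves. These are graded varieties, because a monomial has finitely many factorizations into nonconstant monomials. Their points are isomorphism classes of curves with unordered markings, each carrying a label. By Lemma \ref{lem:labels},
\begin{equation}\label{eq:series}
\se\bigl(\Mbar_g(A)\bigr)=\bbar_g[\se(A)],\qquad
\se\bigl(\Mbar_g(A\,|\,B)\bigr)=\abar_g[\se(A),\se(B)],
\end{equation}
and the same holds without the bars.

We need four label spaces. Three are discrete sets of monomials, each element graded by itself:
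\[
\cX=\{x_1,x_2,\dots\},\qquad \cY=\{y_1,y_2,\dots\},\qquad \cH=\{\text{nonconstant monomials in the }y_i\}.
\]
Their series are $X$, $Y$ and $H$. The fourth is
\[
\cL:=\coprod_{k\ge2}(\M_{0,k+1}\times\cH^k)/S_k .
\]
A point of $\cL$ is a smooth rational curve with a distinguished point, its \emph{root}, and at least two further points labelled by $\cH$. Since $\partial/\partial p_1$ is restriction from $S_{k+1}$ to $S_k$, Lemma \ref{lem:labels} gives $\se(\cL)=\sfb_0'[H]=L$.

\section{Proof of Theorem A}\label{sec:proof}

\begin{prop}\label{prop:prune}
Let $w$ be a monomial. If $g=0$, assume that $w$ has degree at least $2$ in the $x_i$. Then there is a constructible bijection
\[
\Mbar_g(\cX\sqcup\cL\,|\,\cY)_w\longrightarrow\Mbar_g(\cX\sqcup\cH)_w
\]
which carries $\M_g(\cX\,|\,\cY)_w$ onto $\M_g(\cX\sqcup\cH)_w$.
\end{prop}

\begin{proof}
For a curve in the source, the labels at a light point form a nonempty multiset of elements of $\cY$. We record this multiset by its product, an element of $\cH$. For a curve in the target, call a marked point heavy if its label is in $\cX$ and light if its label is in $\cH$. Both sides now consist of curves with distinct heavy and light points, where the light points are labelled by $\cH$ and $d+\ell>0$ on every component. By Lemma \ref{lem:stab}, they differ only as follows:
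\begin{itemize}
\item in the source, heavy labels lie in $\cX\sqcup\cL$, and $d\ge0$ on every component;
\item in the target, heavy labels lie in $\cX$, and $d$ may be negative.
\end{itemize}

\emph{Gluing.} Take a curve in the source. At each heavy point whose label is in $\cL$, attach that rational curve by its root, so that the heavy point becomes a node. The genus and the monomial are unchanged, and so are $d$ and $\ell$ on each old component. Each new component has $d=-1$ and $\ell\ge2$. Thus the result lies in the target, and its components with $d<0$ are exactly the new ones.

\emph{Pruning.} Take a curve $C$ in the target, and call a component $D$ a \emph{leaf} if $d(D)<0$. A leaf has geometric genus zero, and its branches of nodes and heavy points together number at most one. If it had no node, it would be all of $C$. If two leaves met, their union would be all of $C$. In either case $C$ would have genus zero and at most one heavy point, contrary to the assumption on $w$. So the leaves are pairwise disjoint smooth rational curves, each with one node, no heavy point, and at least two light points. Rooted at its node, each leaf is a point of $\cL$.

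Remove all the leaves. Make each point of attachment a heavy point, labelled by the leaf removed from it. What remains is a nonempty connected curve with genus $g$ and monomial $w$. On its components, branches of nodes have been exchanged for equally many heavy points, so $d$ and $\ell$ are unchanged. In particular $d\ge0$ everywhere, and the curve lies in the source.

Both operations are well defined on isomorphism classes, and they are mutually inverse. A glued curve is smooth exactly when the original curve is smooth and has no label in $\cL$, which gives the last assertion.

It remains to check constructibility. For each $(m,n)$, an atlas of Hassett's stack gives a family over a variety in which every point of $\Mbar_{g,m|n}$ occurs. Stratify its base according to which light markings coincide. Take a stratum, multiply it by a factor $\M_{0,k+1}$ for each marking that is to be labelled by $\cL$, and fix all discrete labels. Finitely many such choices have monomial $w$, and the resulting varieties $T$ cover the source. Over each $T$, merging equal sections and gluing along sections \cite[\S3]{Knudsen} produces a family of labelled stable curves, hence a morphism to the target. The graph of the bijection is the union of the images of the $T$ in the product of source and target. It is constructible by Chevalley's theorem.
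\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\equiv$ denote equality if $g\ge1$, and equality up to terms of degree at most $1$ in the $x_i$ if $g=0$. Proposition \ref{prop:prune}, Lemma \ref{lem:bij} and \eqref{eq:series} give
\[
\sa_g\equiv\sfb_g[X+H],\qquad \abar_g[X+L,\,Y]\equiv\bbar_g[X+H].
\]
The first relation is the first formula of \eqref{eq:goal}. To the second, apply the substitution $f\mapsto f[X-L,Y]$. Since $H$ and $L$ do not involve the $x_i$, this substitution fixes both of them. For the same reason it does not raise degrees in the $x_i$, so it preserves $\equiv$. We obtain
\[
\abar_g\equiv\bbar_g[X+H-L],
\]
which is the second formula of \eqref{eq:goal}.
\end{proof}

\section{Calculations}\label{sec:calc}

\subsection{The numerical formula}
\begin{proof}[Proof of Corollary B]
Send $p_1^{(1)}\mapsto s$, $p_1^{(2)}\mapsto t$, and all higher power sums to zero. This takes $\ch_{m,n}(U)$ to $\dim(U)\frac{s^mt^n}{m!\,n!}$, plethysm to composition of series, and $H$ to $e^t-1$.

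For $k\ge2$, the space $\M_{0,k+2}$ is the complement of $k+1$ disjoint sections in $\M_{0,k+1}\times\PP^1$. By induction, $E_{\M_{0,k+1}}=\prod_{j=2}^{k-1}(q-j)$. Hence $L$ is sent to
\[
\frac{1}{q^2-q}\sum_{k\ge2}\binom qk(e^t-1)^k=\frac{e^{qt}-qe^t+q-1}{q^2-q},
\]
and the corollary follows from \eqref{eq:goal}.
\end{proof}

For example, the argument of $\overline b_g$ is $s+t-qt^3/6+O(t^4)$, so
\[
E_{\Mbar_{1,0|3}}=E_{\Mbar_{1,3}}-qE_{\Mbar_{1,1}}=(q^3+5q^2+5q+1)-q(q+1)=q^3+4q^2+4q+1,
\]
in agreement with \cite[Table 2]{KSY}.

\subsection{The unstable terms in genus zero}\label{sec:zero}
The bijection also accounts for the bidegrees in which there is no Hassett space.

\begin{prop}\label{prop:zero}
In all bidegrees,
\begin{align*}
\sfb_0[X+H]&=\sa_0+XL+\sfb_0[H],\\
\bbar_0[X+H-L]&=\abar_0+XL+\sfb_0[H]+h_2[L]-L^2 .
\end{align*}
\end{prop}
\begin{proof}
In the proof of Proposition \ref{prop:prune}, the assumption on $w$ served only to exclude three kinds of curves of genus zero: smooth curves with one heavy point, smooth curves with none, and unions of two leaves. These have no component with $d\ge0$, so they are not obtained by gluing. They are parametrized by $\cX\times\cL$, $\M_0(\cH)$ and $\cL^2/S_2$ respectively. Adding these three spaces to the source gives a constructible bijection for every $w$, so
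\[
\bbar_0[X+H]=\abar_0[X+L,\,Y]+XL+\sfb_0[H]+h_2[L].
\]
Replacing $X$ by $X-L$ gives the second identity. Restricting the bijection to smooth curves gives the first.
\end{proof}

Since $XL\neq0$, neither formula of Theorem A extends to $g=0$, $m=1$. Instead, the terms of the second identity that are linear in the $x_i$ give $\bbar_0'[H-L]=L$, that is,
\[
\bigl((p_1+\bbar_0')\circ(p_1-\sfb_0')\bigr)[H]=H .
\]
The map $f\mapsto f[H]$ is injective, because $f[H]$ and $f[Y]$ have the same part of lowest degree. Therefore $(p_1+\bbar_0')\circ(p_1-\sfb_0')=p_1$. This is the inversion formula of Getzler \cite{Getzler0} on which the original proof of Theorem A depends.

\end{document}
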